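\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KT}{K_{\mathrm{T}}}
\newcommand{\tT}{t_{\mathrm{T}}}
\newcommand{\tR}{t_{\mathrm{R}}}
\newcommand{\muT}{\mu_{\mathrm{T}}}
\newcommand{\muR}{\mu_{\mathrm{R}}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\DL}{\DoF_{\mathrm{L}}^{*}}
\newcommand{\DC}{\DoF_{\mathrm{L,C}}}
\newcommand{\DD}{\DoF_{\mathrm{L,D}}}
\newcommand{\Dp}{D_{\mathrm{p}}}
\newcommand{\Dn}{D_{\mathrm{n}}}
\newcommand{\Hp}{H^{(\mathrm{p})}}
\newcommand{\Hn}{H^{(\mathrm{n})}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\title{The Exact One-Shot Linear DoF of Centralized and Decentralized Cache-Aided Interference Networks with Parallel Channels}
\author{Claude}
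\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an interference network with caches at both ends and two parallel subchannels, only one of which is known to the transmitters. For uncoded placement and separable one-shot linear delivery, Piovano, Joudeh and Clerckx gave a centralized scheme within a factor of $2$, and a decentralized scheme within a factor of $3$, of the optimal degrees-of-freedom (DoF). We determine the optimal DoF exactly in both settings, and we replace the two factors by $27/25$ and $3/2$, both of which are best possible. Contrary to a later claim in the literature, the known centralized scheme is not always optimal, and we identify the networks in which it can be beaten. We also show that its sharp gap becomes $2$ when packets are routed to the subchannels individually. Finally, for i.i.d.\ fading and unrestricted placement and delivery, we characterize the DoF to within a factor of $13/4$.
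\end{abstract}

\section{Introduction}
Content stored ahead of time can be used to manage interference. Maddah-Ali and Niesen showed that receiver caches allow one broadcast transmission to serve many different demands, whether the caches are filled in a coordinated way \cite{MN14} or independently \cite{MN15}. For the broadcast network, the optimum is now known exactly under uncoded placement \cite{WTP,YMA18}, and to within a factor of about $2$ in general \cite{YMA19}.

With several transmitters, content that they share can also be zero-forced \cite{SMK}. Naderializadeh, Maddah-Ali and Avestimehr \cite{NMA} showed that if every packet is stored by $\tT$ transmitters and $\tR$ out of $K$ receivers, then $\min\{\tT+\tR,K\}$ receivers can be served at once. They proved that this is within a factor of $2$ of the optimal one-shot linear degrees-of-freedom (DoF). Piovano, Joudeh and Clerckx \cite{PJC} extended the result to networks with channel state information at the transmitters (CSIT) on only part of the band, and to decentralized placement. This paper finds the exact optimum in their model.

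\subsection{The Considered Cache-Aided Wireless Network}
The network has $\KT$ transmitters and $K$ receivers, all with one antenna, and a library of $N\geq K$ files. Each transmitter stores a fraction $\muT$ of the library and each receiver a fraction $\muR$. We write $\tT=\KT\muT$ and $\tR=K\muR$. A fraction $\alpha$ of the band, the P-subchannel, has perfect CSIT. The remaining fraction $\ab=1-\alpha$, the N-subchannel, has none. We denote the optimal one-shot linear DoF by $\DL$.

For integer $\tT$ and $\tR<K$, the centralized scheme of \cite{PJC} achieves
\begin{equation}\label{eq:DC}
\DC=\alpha\min\{\tT+\tR,K\}+\ab(1+\tR).
\end{equation}
For integer $\tT$, the decentralized scheme of \cite{PJC} achieves
\begin{equation}\label{eq:DD}
\DD=\alpha\Bigg(\sum_{l=0}^{K-1}\frac{\binom{K-1}{l}\muR^l(1-\muR)^{K-1-l}}{\min\{\tT+l,K\}}\Bigg)^{-1}+\ab\,\frac{K\muR}{1-(1-\muR)^K},
\end{equation}
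where the last fraction is read as $1$ if $\muR=0$. The main theorems of \cite{PJC} state that $\DL\leq2\,\DC$ and $\DL\leq3\,\DD$.

\subsection{Main Results and Contributions}
\subsubsection{Centralized Setting}
Theorem \ref{th:cen} gives $\DL$ exactly, for all cache sizes and all $\alpha$. The answer can exceed \eqref{eq:DC}, as the following example shows.

Let $\KT=K=7$, $\tT=4$, $\tR=2$ and $\alpha=1$, so that $\DC=6$, and let each file have $F$ packets. Store half of each file at all seven transmitters and at no receiver. Store each packet of the other half at one transmitter and four receivers, symmetrically. This fills the caches exactly. Zero-forcing delivers the first halves, $7F/2$ packets, in $F/2$ blocks. Coded multicasting to five users at a time delivers the $3F/2$ missing packets of the second halves in $3F/10$ blocks. The DoF is therefore
\begin{equation}\label{eq:example}
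\frac{7F/2+3F/2}{F/2+3F/10}=\frac{25}{4}>6.
\end{equation}
We determine exactly which networks admit such a gain. We also prove that $\DL\leq\frac{27}{25}\DC$, and that this constant is sharp.

\subsubsection{Decentralized Setting}
Theorem \ref{th:dec} gives the exact optimum over all schemes with independent, identically distributed receiver caches. It also shows that $\DL\leq\frac32\DD$, which is again sharp. In particular, this proves the bound $\DC\leq1.5\,\DD$ that was observed numerically in \cite{PJC}.

\subsubsection{Wider Classes of Schemes}
The model of \cite{PJC} splits all packets between the subchannels in the same ratio. Theorem \ref{th:route} gives the exact one-shot linear DoF without this restriction, and shows that the sharp gap to \eqref{eq:DC} is then $2$. Theorem \ref{th:it} removes all restrictions on placement and delivery, a problem raised in the conclusions of \cite{PJC}. For i.i.d.\ fading and integer $\tR$, it characterizes the DoF to within a factor of $13/4$. This last result is approximate only.

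\subsubsection{Related Works}
The closest later work is by Lampiris, Bazco-Nogueras and Elia \cite{LBE}. They tightened the converse of \cite{NMA} and proved that $L+\tR$, capped at $K$, is the optimal one-shot linear DoF for one transmitter with $L$ antennas. Our results agree with this, which is the case $\muT=1$. However, \cite[Th.~2]{LBE} also asserts that $\tT+\tR$ is optimal for cache-aided single-antenna transmitters with sufficient feedback, and a subsequent remark concludes that \eqref{eq:DC} is exactly optimal (we refer to the arXiv version). Example \eqref{eq:example}, with feedback from all users, contradicts both statements. It is possible because the delivery cost of a packet is convex in the number of transmitters that store it, and in the number of receivers that store it, but not in the two jointly.

Several of our ingredients are known. The delivery scheme for a single class of packets, the bound on the size of a block and the averaging over demands come from \cite{NMA}, as adapted to two subchannels in \cite{PJC}. The reduction of the converse to the numbers of nodes storing each packet appears in \cite{LBE}. Optimization over the sizes of such classes was used with interference alignment in \cite{XTL}. For a single transmitter, the constant $3/2$ is due to Yan, Tang and Chen \cite{YTC}.

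For unrestricted schemes and $\alpha=1$, Hachem, Niesen and Diggavi \cite{HND} proved a gap of $13.5$, also for $N<K$ and fractional $\tR$. For $N\geq K$ and integer $\tR$, Theorem \ref{th:it} lowers this gap to $3$. Its proof combines their scheme with the entropy argument of Wang, Saeedi Bidokhti and Wigger \cite{WBW}, see also \cite{YMA19}. A constant gap for fully cooperating transmitters with partial CSIT was obtained in \cite{PJC19}.

\section{Problem Setting}\label{sec:model}
We use the model of \cite{PJC} and write $[n]=\{1,\ldots,n\}$. At each channel use, receiver $k\in[K]$ observes
\[
Y_k^{(\mathrm p)}=\sqrt{P^{\alpha}}\sum_{i=1}^{\KT}h_{ki}^{(\mathrm p)}X_i^{(\mathrm p)}+Z_k^{(\mathrm p)},\qquad
Y_k^{(\mathrm n)}=\sqrt{P^{\ab}}\sum_{i=1}^{\KT}h_{ki}^{(\mathrm n)}X_i^{(\mathrm n)}+Z_k^{(\mathrm n)}.
\]
The inputs have at most unit average power and the noise is standard complex Gaussian. The coefficients at each time have a joint density and are known to the receivers. The transmitters know the coefficients $h^{(\mathrm p)}_{ki}$, while the coefficients $h^{(\mathrm n)}_{ki}$ are independent of everything they know. Each file has $F$ packets of equal size, and $F$ may be arbitrarily large. The cache sizes $\muT\in[1/\KT,1]$ and $\muR\in[0,1)$ are rational. We do not assume that $\tT$ and $\tR$ are integers unless this is stated.

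\subsection{Placement Phase}
Before the demands are known, each transmitter stores $\muT NF$ packets and each receiver stores $\muR NF$ packets, without coding. As in the converse of \cite{PJC}, every packet is stored by at least one transmitter.

\subsection{Delivery Phase}
Receiver $k$ requests file $d_k$. For $\mathbf d=(d_1,\ldots,d_K)$, let $M(\mathbf d)$ be the number of packets to be delivered. As in the achievability proofs of \cite{NMA,PJC}, a packet is counted and delivered once for each receiver that needs it.

A fraction $q$ of every packet forms its P-subpacket, and the remaining fraction $\bar q=1-q$ forms its N-subpacket. The splitting ratio $q$ does not depend on the demands or on the fading. The subpackets are channel coded and sent over their respective subchannels in $\Hp$ P-blocks and $\Hn$ N-blocks.

A block carries one subpacket to each receiver that it serves. Each subpacket is beamformed, without symbol extension, by the transmitters that store it. The block is successful if, at every served receiver, the desired subpacket arrives with a nonzero coefficient, and every other subpacket either is cached there or arrives with coefficient zero.

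\subsection{Delivery Time and DoF}
A P-block lasts $q/\alpha$ time-slots and an N-block lasts $\bar q/\ab$ time-slots. The delivery time $H(\mathbf d)$ is thus the least $H$ for which some successful delivery satisfies
\begin{equation}\label{eq:time}
q\Hp\leq\alpha H\quad\text{and}\quad\bar q\Hn\leq\ab H.
\end{equation}
The DoF of a placement and a splitting ratio is the largest $\delta$ such that $\delta H(\mathbf d)\leq M(\mathbf d)$ for all $\mathbf d$. Its supremum over $F$, the placement and $q$ is $\DL$.

A \emph{decentralized scheme} fixes $F$, the transmitter caches, $q$, and a probability law from which the receivers draw their caches independently. The law is arbitrary and may depend on the system parameters. We let $\DD^*$ be the supremum of all $\delta$ such that, for every $\epsilon>0$, some decentralized scheme has DoF at least $\delta$ with probability at least $1-\epsilon$.

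\section{Main Results}
A packet has \emph{type} $(i,j)\in[\KT]\times\{0,\ldots,K\}$ if it is stored by exactly $i$ transmitters and $j$ receivers. Define
\[
r(i,j)=\min\{i+j,K\},\qquad f(i,j)=\frac{K-j}{r(i,j)},\qquad g(j)=f(1,j)=\frac{K-j}{1+j}.
\]
Let $\Pi$ be the set of distributions of a random type $(I,J)$ with $\E I=\tT$ and $\E J=\tR$. For $\pi\in\Pi$, put
\[
\Dp(\pi)=\frac{K-\tR}{\E_\pi f(I,J)},\qquad\Dn(\pi)=\frac{K-\tR}{\E_\pi g(J)},\qquad\Phi(\pi)=\alpha\Dp(\pi)+\ab\Dn(\pi).
\]
Both denominators lie in $[1-\muR,K]$.

\subsection{Centralized Setting}
\begin{theorem}\label{th:cen}
For the network of Section \ref{sec:model},
\begin{equation}\label{eq:exact}
\DL=\max_{\pi\in\Pi}\Phi(\pi),
\end{equation}
and the maximum is attained by a distribution on at most three types. If $\tT$ and $\tR$ are integers, then
\begin{equation}\label{eq:gapC}
\DC\leq\DL\leq\tfrac{27}{25}\,\DC,
\end{equation}
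and $27/25$ cannot be replaced by a smaller constant.
\end{theorem}

The proof is given in Section \ref{sec:cen}.\footnote{A packet stored by all receivers need not be stored by any transmitter, but admitting the type $(0,K)$ does not change \eqref{eq:exact}. First lower each $i\geq1$ to $\min\{i,\max\{1,K-j\}\}$, which preserves $f$. Equal masses at $(0,K)$ and at $(i,j)$ with $i\geq2$ can then be moved to $(1,K-1)$ and $(i-1,j+1)$ without increasing $\E f$ or $\E g$. If no type with $i\geq2$ is left, move the remaining mass from $(0,K)$ to $(1,K)$. Finally, raise $I$ until its mean is $\tT$.} For $\alpha=1$, the theorem says that the optimal delivery time is $F$ times the lower convex envelope of $f$ at $(\tT,\tR)$. Since $f$ is affine on each line $i+j=\text{const}$, the envelope is attained using only the endpoints of these lines. This explains the placement in \eqref{eq:example}, which spends the spare transmitter memory and the receiver memory on different packets. The next result says when this helps.

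\begin{corollary}\label{cor}
Let $\tT$ and $\tR$ be integers and let $s=\tT+\tR$. If
\begin{equation}\label{eq:crit}
1<\tT<\KT,\qquad\tR\geq1,\qquad s<K,\qquad(s-1)\min\{s,\KT-1\}>2(K+1),
\end{equation}
then $\DL>\DC$ for all $\alpha$ sufficiently close to $1$. Otherwise, $\DL=\DC$ for all $\alpha$.
\end{corollary}

For instance, \eqref{eq:DC} is optimal whenever $K\leq5$ or $\KT\leq3$. It can already be beaten for $K=6$, $\KT=5$, $\tT=3$ and $\tR=2$.

\subsection{Decentralized Setting}
For $i\in[\KT]$ and $p\in[0,1]$, let $\pi_{i,p}$ be the distribution with $I=i$ and $J\sim\Bin(K,p)$. Let $\Pi_{\mathrm D}$ consist of the members of $\Pi$ that are finite mixtures of such distributions. This set is compact, because the convex hull of a compact set in finite dimension is compact.

\begin{theorem}\label{th:dec}
For the network of Section \ref{sec:model},
\begin{equation}\label{eq:exactD}
\DD^*=\max_{\pi\in\Pi_{\mathrm D}}\Phi(\pi).
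\end{equation}
If $\tT$ is an integer, then
\begin{equation}\label{eq:gapD}
\DD\leq\DD^*\leq\DL\leq\tfrac32\,\DD.
\end{equation}
For $K=2$, $\tT=1$ and $\muR=1/2$, we have $\DL=\frac32\DD^*=\frac32\DD$ for every $\alpha$.
\end{theorem}

The proof is given in Section \ref{sec:dec}. Thus $3/2$ is the worst-case loss of the scheme in \cite{PJC}, and also of the best decentralized scheme.

\subsection{Related Setups}
In a \emph{routed} scheme, each needed packet is sent whole over one subchannel, which may depend on the packet, the receiver and the demands. Condition \eqref{eq:time} becomes $\Hp\leq\alpha H$ and $\Hn\leq\ab H$. We denote the optimal one-shot linear DoF of routed schemes by $\DoF^*_{\mathrm{L,R}}$.

\begin{theorem}\label{th:route}
Let $\tau^*$ be the least $\tau$ for which there are nonnegative weights $\pi_{\mathrm p},\pi_{\mathrm n}$ on the types with
\begin{equation}\label{eq:LP}
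\pi_{\mathrm p}+\pi_{\mathrm n}\in\Pi,\qquad\sum_{i,j}\pi_{\mathrm p}(i,j)f(i,j)\leq\alpha\tau,\qquad\sum_{i,j}\pi_{\mathrm n}(i,j)g(j)\leq\ab\tau.
\end{equation}
Then $\DoF^*_{\mathrm{L,R}}=(K-\tR)/\tau^*\geq\DL$. If $\tT$ and $\tR$ are integers, then $\DoF^*_{\mathrm{L,R}}\leq2\,\DC$, and $2$ cannot be replaced by a smaller constant.
\end{theorem}

In an \emph{unrestricted} scheme, the files are independent uniform strings of $b$ bits. The caches are arbitrary functions of the library, of $\muT Nb$ and $\muR Nb$ bits. Encoding and decoding are arbitrary, and may be joint over the two subchannels and over $n$ channel uses. Let $C(P)$ be the supremum of the rates $b/n$ at which the error probability vanishes for every demand, and let
\[
\DoF^*=(K-\tR)\limsup_{P\to\infty}\frac{C(P)}{\log P}.
\]

\begin{theorem}\label{th:it}
Suppose that $\tR$ is an integer and that all channel coefficients are i.i.d., across links and time, with a density and finite variance. Let
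\[
\DoF_{\mathrm{IA}}=\alpha\,\frac{K\KT}{\KT-1+K/(1+\tR)}+\ab(1+\tR).
\]
Then $\DoF_{\mathrm{IA}}\leq\DoF^*\leq\frac{13}{4}\DoF_{\mathrm{IA}}$. For $\alpha=1$, the factor $13/4$ can be replaced by $3$.
\end{theorem}

The lower bound uses uncoded placement, which is therefore order-optimal here, as anticipated in \cite{PJC}. Theorems \ref{th:route} and \ref{th:it} are proved in Section \ref{sec:related}.

\section{Centralized Setting: Proof of Theorem \ref{th:cen}}\label{sec:cen}
The set $\Pi$ is a polytope defined by nonnegativity and three linear equations with rational data. Its vertices are therefore rational and have at most three nonzero entries. The function $\Phi$ is convex, being a nonnegative combination of reciprocals of positive linear functions. Hence its maximum is attained at a vertex.

\subsection{Achievability of Theorem \ref{th:cen}}\label{sec:ach}
\subsubsection{Placement Phase}
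Let $\pi$ be a maximizing vertex, and let $F$ grow through suitable multiples. Divide each file into classes, with $\pi(i,j)F$ packets in class $(i,j)$. Divide this class equally among the pairs $(\mathcal T,\mathcal R)$, where $\mathcal T$ is a set of $i$ transmitters and $\mathcal R$ is a set of $j$ receivers. Store each part at the nodes in $\mathcal T$ and $\mathcal R$. Each transmitter then stores a fraction $\E I/\KT=\muT$ of every file, and each receiver stores a fraction $\E J/K=\muR$.

\subsubsection{Delivery Phase}
The classes are delivered one after another by the cyclic scheme of \cite{NMA}, in the following form.

\begin{lemma}\label{lem:del}
Fix a set $\mathcal T$ of $i$ transmitters, and fix $j<K$. Suppose that for every receiver $k$ and every $j$-set $\mathcal R\subseteq[K]\setminus\{k\}$, receiver $k$ needs $a$ packets that are stored at $\mathcal T$ and $\mathcal R$. As $a\to\infty$, their P-subpackets can be delivered in $a\binom Kjf(i,j)+O(1)$ blocks, and their N-subpackets in $a\binom Kjg(j)+O(1)$ blocks.
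\end{lemma}
\begin{proof}
Let $r=r(i,j)\geq j+1$. A round consists of one block for each tuple $(k_1,\ldots,k_r)$ of distinct receivers. In this block, receiver $k_l$ is sent a subpacket stored by $k_{l+1},\ldots,k_{l+j}$, with indices modulo $r$. The subpacket is zero-forced at the remaining $r-1-j$ receivers of the tuple. This can be done with a nonzero coefficient at $k_l$, because the $r-j\leq i$ channel vectors from $\mathcal T$ that are involved are almost surely linearly independent.

By symmetry, a round serves all pairs $(k,\mathcal R)$ equally often. By repeating rounds, we deliver all but $O(1)$ of the $a\binom Kj(K-j)$ subpackets, $r$ at a time. The rest are sent one at a time. On the N-subchannel we use tuples of length $j+1$, for which no zero-forcing is needed.
\end{proof}

\subsubsection{Achievable One-Shot Linear DoF}
Summing over the classes and over $\mathcal T$, we obtain for every demand
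\begin{equation}\label{eq:count}
M(\mathbf d)=(K-\tR)F+o(F),\qquad\Hp=F\,\E_\pi f+o(F),\qquad\Hn=F\,\E_\pi g+o(F).
\end{equation}
Choose $q=\alpha\Dp(\pi)/\Phi(\pi)$. Then \eqref{eq:time} holds with $H=(K-\tR)F/\Phi(\pi)+o(F)$, and hence $\DL\geq\Phi(\pi)$.

\subsection{Converse of Theorem \ref{th:cen}}
Given any placement, let $\pi$ be the distribution of the type of a uniformly chosen packet of the library. Counting the cache contents shows that $\pi\in\Pi$.

\begin{lemma}\label{lem:conv}
If the placement has DoF at least $\delta>0$ with splitting ratio $q$, then
\[
q\,\E_\pi f\leq\alpha(K-\tR)/\delta\quad\text{and}\quad\bar q\,\E_\pi g\leq\ab(K-\tR)/\delta.
\]
\end{lemma}
\begin{proof}
Take distinct demands, and consider a successful block that serves $\ell\leq K$ receivers. A subpacket of type $(i,j)$ in this block has a nonzero beamformer in $\mathbb C^i$, and must vanish at $\ell-1-j$ or more receivers. On the P-subchannel, all square submatrices of the channel matrix are almost surely nonsingular. Hence $\ell-1-j\leq i-1$, and so $\ell\leq r(i,j)$. On the N-subchannel, the beamformer is independent of the channel, so almost surely the subpacket vanishes at no receiver. Hence $\ell\leq j+1$.

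Charge $1/\ell$ to each subpacket of a block of size $\ell$. The total charge on each subchannel equals its number of blocks. Now let $\mathbf d$ be uniform over the distinct demands. A packet $w$ of type $(i_w,j_w)$ is needed by $(K-j_w)/N$ receivers on average. Summing over the $NF$ packets gives
\begin{equation}\label{eq:avg}
\E_{\mathbf d}\Hp\geq\sum_w\frac{K-j_w}{N\,r(i_w,j_w)}=F\,\E_\pi f,\qquad\E_{\mathbf d}\Hn\geq F\,\E_\pi g,\qquad\E_{\mathbf d}M(\mathbf d)=(K-\tR)F.
\end{equation}
The lemma follows by averaging \eqref{eq:time} and $\delta H(\mathbf d)\leq M(\mathbf d)$ over $\mathbf d$.
\end{proof}

The lemma says that $q\delta\leq\alpha\Dp(\pi)$ and $\bar q\delta\leq\ab\Dn(\pi)$. Adding these gives $\delta\leq\Phi(\pi)$, which proves \eqref{eq:exact}.

\subsection{The Sharp Multiplicative Gap}
The point mass at $(\tT,\tR)$ gives the first inequality in \eqref{eq:gapC}. Since $g$ is convex, Jensen's inequality gives
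\begin{equation}\label{eq:jensen}
\Dn(\pi)\leq1+\tR\quad\text{for all }\pi\in\Pi.
\end{equation}
Jensen's inequality does not apply to $f$. The following substitute is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:key}
For all $\tT$ and $\tR$, integer or not, every $\pi\in\Pi$ satisfies $\Dp(\pi)\leq\frac{27}{25}\min\{\tT+\tR,K\}$.
\end{lemma}

Together with \eqref{eq:jensen}, this proves \eqref{eq:gapC}. To see that the constant is sharp, let $\alpha=1$ and $\KT=K=12n+4$. Put mass $1/3$ on the type $(K,0)$ and mass $2/3$ on the type $(1,3K/4)$. Then $\tT=(K+2)/3$ and $\tR=K/2$ are integers. As $n\to\infty$,
\[
\E_\pi f\to\frac13+\frac23\cdot\frac13=\frac59,\qquad\frac{\Dp(\pi)}{K}\to\frac{9}{10},\qquad\frac{\DC}{K}\to\frac56.
\]
The ratio of the last two limits is $27/25$. This completes the proof of Theorem \ref{th:cen}.

\subsection{Proof of Corollary \ref{cor}}
By \eqref{eq:exact}, \eqref{eq:jensen} and continuity in $\alpha$, it suffices to show that the point mass at $(\tT,\tR)$ minimizes $\E_\pi f$ exactly when \eqref{eq:crit} fails. Write
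\[
f(i,j)=\max\Big\{\frac{K-j}{i+j},\frac{K-j}{K}\Big\}.
\]
If $s\geq K$, the second term shows that the point mass is a minimizer. If $\tT\in\{1,\KT\}$ or $\tR=0$, then $I$ or $J$ is constant. Since $f$ is convex in each variable separately, the point mass is again a minimizer.

Now assume the first three conditions in \eqref{eq:crit}. Since $rf=K-j$, we have
\begin{equation}\label{eq:ident}
s\big(\E_\pi f-f(\tT,\tR)\big)=\E_\pi[(s-r)f].
\end{equation}
Let $m=\min\{s+1,\KT\}$, and put
\[
a=f(1,s-2)=\frac{K+1}{s-1}-1,\qquad b=f(m,s+1-m)=\frac{K+m}{s+1}-1.
\]
The last condition in \eqref{eq:crit} is equivalent to $b>a$. A type with $r\leq s-1$ has $j\leq s-2$, and hence $f\geq a$. A type with $r\geq s+1$ has $j\geq s+1-m$, and hence $f\leq b$.

If $b\leq a$, then $(s-r)f\geq a(s-r)$ for all types. As $\E_\pi r\leq s$, the right side of \eqref{eq:ident} is nonnegative.

If $b>a$, put a small mass $\epsilon$ on each of $(1,s-2)$ and $(m,s+1-m)$. Divide the remaining mass between $(\tT-1,\tR+1)$ and $(\tT+1,\tR-1)$ so that $\E I=\tT$. Then $\E[I+J]=s$, so this distribution lies in $\Pi$. The right side of \eqref{eq:ident} equals $\epsilon(a-b)<0$, which proves the corollary.

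\section{Decentralized Setting: Proof of Theorem \ref{th:dec}}\label{sec:dec}
\subsection{Achievability of Theorem \ref{th:dec}}
\subsubsection{Placement Phase}
Let $\pi=\sum_l\lambda_l\pi_{i_l,p_l}\in\Pi_{\mathrm D}$. Divide each file into classes of $\lambda_lF$ packets. Divide class $l$ equally among the sets $\mathcal T$ of $i_l$ transmitters, and store each part at its set $\mathcal T$. From each part of class $l$, every receiver independently stores a uniformly random subset of relative size $p_l$. The memory constraints hold because $\pi\in\Pi$. To obtain integer sizes, round all sizes down, store each leftover packet at one transmitter, and fill the remaining space. This affects $O(1)$ packets.

\subsubsection{Delivery Phase and Achievable DoF}
Consider a part of class $l$ and a set $\mathcal R$ of $j$ receivers. As in \cite{MN15}, the fraction of the part that is stored by exactly the receivers in $\mathcal R$ converges in probability to $p_l^j(1-p_l)^{K-j}$. There are finitely many parts and sets. Apply Lemma \ref{lem:del} for each $l$, $\mathcal T$ and $j$, and send the $o(F)$ surplus subpackets one at a time. Then \eqref{eq:count} holds for all demands, with probability tending to one. The choice of $q$ in Section \ref{sec:ach} gives $\DD^*\geq\Phi(\pi)$.

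\subsection{Converse of Theorem \ref{th:dec}}
Suppose that a decentralized scheme has DoF at least $\delta>0$ with probability at least $1-\epsilon$. Its type distribution $\pi\in\Pi$ is random, and we let $\bar\pi$ be its mean. Each packet $w$ is stored by a fixed number $i_w$ of transmitters, and by each receiver independently with some probability $p_w$. Hence
\[
\bar\pi=\frac1{NF}\sum_w\pi_{i_w,p_w}\in\Pi_{\mathrm D},
\]
whatever the dependence between packets within a cache.

We apply Lemma \ref{lem:conv} when the DoF is at least $\delta$, and the bound $\E_\pi f\leq K$ otherwise. This gives $q\,\E_{\bar\pi}f\leq\alpha(K-\tR)/\delta+\epsilon K$. In the same way, $\bar q\,\E_{\bar\pi}g\leq\ab(K-\tR)/\delta+\epsilon K$. Therefore
\[
1=q+\bar q\leq\frac{\Phi(\bar\pi)}{\delta}+\frac{2\epsilon K}{1-\muR}.
\]
Bounding $\Phi(\bar\pi)$ by its maximum over $\Pi_{\mathrm D}$ and letting $\epsilon\to0$ proves \eqref{eq:exactD}.

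\subsection{The Sharp Multiplicative Gap}
Let $\pi_0=\pi_{\tT,\muR}$. The identity $(K-j)\binom Kj=K\binom{K-1}j$ shows that $\Phi(\pi_0)$ equals \eqref{eq:DD}. This gives the first two inequalities in \eqref{eq:gapD}. For the third, we compare any $\pi\in\Pi$ with $\pi_0$ on each subchannel.

\subsubsection{The N-Subchannel}
The bound here is that of \cite{YTC}, and we include a short proof. For $t\in[0,K]$, the mean of $g$ under $\Bin(K,t/K)$ is
\[
G(t)=\sum_{k=1}^K\Big(1-\frac tK\Big)^k=\frac{K-t}{t}\bigg(1-\Big(1-\frac tK\Big)^K\bigg),
\]
where the second form requires $t>0$. The first form shows that $G$ is convex. Moreover, $G(j)\leq\frac32g(j)$ for $j=0,\ldots,K$. For $j=0$ we have $G(0)=g(0)$. For $j\geq2$ the bound follows from $(j+1)/j\leq3/2$. For $j=1$ it follows from $(1-1/K)^K\geq1/4$ when $K\geq2$, and both sides vanish when $K=1$. Consequently
\[
\E_{\pi_0}g=G(\tR)\leq\E_\pi G(J)\leq\tfrac32\,\E_\pi g,
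\]
that is, $\Dn(\pi)\leq\frac32\Dn(\pi_0)$.

\subsubsection{The P-Subchannel}
If $\tT=1$, then $I=1$ and $\Dp=\Dn$, so the previous bound applies. For $\tT\geq2$ we use the following lemma, proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:bin}
If $\tT\geq2$ is an integer, then $\min\{\tT+\tR,K\}\leq\frac{25}{18}\Dp(\pi_0)$.
\end{lemma}

Lemmas \ref{lem:key} and \ref{lem:bin} give $\Dp(\pi)\leq\frac{27}{25}\cdot\frac{25}{18}\Dp(\pi_0)=\frac32\Dp(\pi_0)$. This proves \eqref{eq:gapD}.

Finally, let $K=2$ and $\tT=\tR=1$. Then $\Phi=\Dn$, and $\DL=2$ by \eqref{eq:jensen}. By convexity of $G$, every $\pi\in\Pi_{\mathrm D}$ has $\E_\pi g\geq G(1)=3/4$, with equality for $\pi_0$. Hence $\DD^*=\DD=4/3$, which completes the proof of Theorem \ref{th:dec}.

\section{Related Setups: Proofs of Theorems \ref{th:route} and \ref{th:it}}\label{sec:related}
\subsection{Proof of Theorem \ref{th:route}}
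\subsubsection{The Exact DoF}
Given rational weights satisfying \eqref{eq:LP}, use the placement of Section \ref{sec:ach} with separate classes for $\pi_{\mathrm p}$ and $\pi_{\mathrm n}$. Deliver each class over its own subchannel by Lemma \ref{lem:del}. This achieves $(K-\tR)/\tau$, and general weights follow by approximation.

Conversely, take a routed scheme with DoF $\delta>0$, and average over distinct demands. Split the mass $1/(NF)$ of each packet between $\pi_{\mathrm p}$ and $\pi_{\mathrm n}$ in proportion to its average numbers of deliveries over the two subchannels. A packet that is never needed is assigned arbitrarily. The charging argument in \eqref{eq:avg} then shows that \eqref{eq:LP} holds with $\tau=(K-\tR)/\delta$. The choice $\pi_{\mathrm p}=q\pi$ and $\pi_{\mathrm n}=\bar q\pi$ in \eqref{eq:LP} shows that $\DoF^*_{\mathrm{L,R}}\geq\DL$.

\subsubsection{The Sharp Multiplicative Gap}
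Let $S_1=\min\{\tT+\tR,K\}$ and $S_0=1+\tR\leq S_1$, so that $\DC=\alpha S_1+\ab S_0$. Regard optimal weights as the joint law of a type $(I,J)$ and a subchannel. Let $U=K-J$. Let $\xi=r(I,J)/S_1$ on the P-subchannel and $\xi=(1+J)/S_0$ on the N-subchannel. By \eqref{eq:LP} and the inequality $1/\xi\geq1-\xi/4$,
\[
\tau^*\DC\geq\E[U/\xi]\geq\E U-\tfrac14\E[U\xi].
\]
Since $\E U=K-\tR$, it suffices to show that $\E[U\xi]\leq2\,\E U$. Concavity of $(K-j)(1+j)$ gives $\E[U(1+J)]/S_0\leq\E U$. If $S_1=K$, then $\xi\leq1+(1+J)/S_0$ and we are done. Otherwise $S_1=\tT+\tR<K$. In this case $\xi\leq I/S_1+(1+J)/S_0$, and
\[
\frac{\E[UI]}{S_1}\leq\frac{K\tT}{S_1}=K-\frac{K\tR}{S_1}\leq\E U.
\]

For sharpness, let $\KT=K=n^3$, $\tT=n^2$, $\tR=n$ and $\alpha=1/n$, where $n\geq2$. Let $\pi_{\mathrm p}$ have mass $1/2$ at $(2n^2-1,0)$, and let $\pi_{\mathrm n}$ have mass $1/2$ at $(1,2n)$. Then \eqref{eq:LP} holds with $\tau=(1+o(1))K/(4n)$. Hence $\DoF^*_{\mathrm{L,R}}\geq(4-o(1))n$, whereas $\DC=(n+1)(2-1/n)$.

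\subsection{Achievability of Theorem \ref{th:it}}
Give all packets type $(1,\tR)$. By Lemma \ref{lem:del}, the N-subchannel supports a DoF of $1+\tR$ per unit of bandwidth. On the P-subchannel we use the scheme of \cite[Th.~1]{HND}, which supports
\[
D=\frac{K\KT}{\KT-1+K/(1+\tR)}.
\]
Splitting the files between the subchannels as in Section \ref{sec:ach} then gives $\DoF_{\mathrm{IA}}$.

Since \cite{HND} treats real channels, we recall the scheme to show that it also applies here. For each set $\mathcal S$ of $\tR+1$ receivers, every transmitter forms the multicast XOR of \cite{MN14} from the parts it stores. This message has the size of $1/\big(\KT\binom K{\tR}\big)$ files. It is sent along the $m^\Gamma$ directions obtained by evaluating the monomials
\[
c_{\mathcal S}\prod_{k\notin\mathcal S,\ i\in[\KT]}\big(h_{ki}^{(\mathrm p)}\big)^{a_{ki}},\qquad a_{ki}\in[m],
\]
over successive channel uses. Here $\Gamma=\KT(K-\tR-1)$, and the $c_{\mathcal S}$ are i.i.d.\ Gaussian sequences known to all nodes. At a receiver outside $\mathcal S$, all $\KT$ messages for $\mathcal S$ lie in the span of $(m+1)^\Gamma$ monomials. Each receiver thus sees $\KT\binom{K-1}{\tR}m^\Gamma$ desired monomials and at most $\binom{K-1}{\tR+1}(m+1)^\Gamma$ interfering ones, all distinct. Over that total number of channel uses, distinct monomials are almost surely linearly independent. As $m\to\infty$, the delivery time per unit file size tends to
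\[
\frac{\KT\binom{K-1}{\tR}+\binom{K-1}{\tR+1}}{\KT\binom K{\tR}}=\frac{K-\tR}{D}.
\]

\subsection{Converse of Theorem \ref{th:it}}
\subsubsection{Reduction to a Common Observation}
We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information. Let $W=(W_1,\ldots,W_N)$ be the library and $U_k$ the cache of receiver $k$. Fix $s\in[K]$. Let $\Omega$ consist of all channel coefficients, the P-subchannel outputs of receivers $1,\ldots,s$, and the N-subchannel output of receiver $1$ alone. The two channel matrices involved have ranks at most $\min\{s,\KT\}$ and $1$. The Gaussian entropy bound therefore gives
\begin{equation}\label{eq:cut}
\mathsf I(W;\Omega)\leq n\big(\ab+\alpha\min\{s,\KT\}\big)\log P+O(n),
\end{equation}
where the implied constant does not depend on $P\geq1$.

Interchanging the N-subchannel coefficients and noise of receivers $1$ and $k$ preserves their joint law with all other coefficients, noise terms, inputs and files. Hence, for every $k\leq s$, the file $W_{d_k}$ can be decoded from $(U_k,\Omega)$ with vanishing error probability.

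We now follow \cite{WBW}. Let $V_k=(U_1,\ldots,U_k,W_{d_1},\ldots,W_{d_{k-1}})$. The chain rule and Fano's inequality give
\begin{equation}\label{eq:chain}
\mathsf I(W;\Omega)\geq\sum_{k=1}^s\mathsf I(W_{d_k};\Omega\mid V_k)\geq\sum_{k=1}^s\mathsf H(W_{d_k}\mid V_k)-o(b).
\end{equation}
Choose distinct demands one at a time. Given $V_k$, the $N-k+1$ files not yet chosen have joint entropy at least $(N-k+1)b-k\muR Nb$. Since $N\geq K$, we can choose $d_k$ so that
\[
\frac{\mathsf H(W_{d_k}\mid V_k)}{b}\geq1-\frac{k\muR N}{N-k+1}\geq1-\frac{k\tR}{K-k+1}=:e(k).
\]
Let $\sigma=(K+1)/(1+\tR)>1$. If $\tR>0$, then $e$ is concave on $[1,\sigma]$, with $e(1)=1-\muR$ and $e(\sigma)=0$. Hence $e(k)\geq(1-\muR)\big(1-\frac{k-1}{\sigma-1}\big)$ for $1\leq k<\sigma$. This bound is trivial if $\tR=0$. Writing $x=\DoF^*/K$, we obtain from \eqref{eq:cut} and \eqref{eq:chain}
\begin{equation}\label{eq:s}
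x\sum_{k=1}^s\Big(1-\frac{k-1}{\sigma-1}\Big)\leq\ab+\alpha\min\{s,\KT\}\qquad\text{for all integers }1\leq s<\sigma.
\end{equation}

\subsubsection{Optimizing Over the Number of Receivers}
For $z\in(0,1]$, let $y=z(\sigma-1)$ and $s=\lceil y\rceil<\sigma$. Since $y\leq s\leq y+1$,
\[
\sum_{k=1}^s\Big(z-\frac{k-1}{\sigma-1}\Big)=\frac{s(2y+1-s)}{2(\sigma-1)}\geq\frac{y(y+1)}{2(\sigma-1)}\geq\frac{\sigma z^2}{2}.
\]
Thus \eqref{eq:s} gives $x\big((1-z)s+\sigma z^2/2\big)\leq\ab+\alpha\min\{s,\KT\}$. Put $c=\KT(1+\tR)/K$, and note that $K/\sigma\leq1+\tR$. The choice $z=1$ yields
\begin{equation}\label{eq:b1}
\DoF^*\leq2\alpha cK+2\ab(1+\tR).
\end{equation}
If $x>\alpha$, the choice $z=1-\alpha/x$ yields $x\sigma z^2/2\leq\ab$. Since $z^2/2\geq2z/5-2/25$, this implies $\sigma(8x/25-2\alpha/5)\leq\ab$. The last inequality is trivial if $x\leq\alpha$. In both cases,
\begin{equation}\label{eq:b2}
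\DoF^*\leq\tfrac54\alpha K+\tfrac{25}{8}\ab(1+\tR).
\end{equation}
On the other hand, $D\geq Kc/(1+c)$. Using \eqref{eq:b1} for $c\leq5/8$ and \eqref{eq:b2} for $c\geq5/8$, we get $\DoF^*\leq\frac{13}{4}\DoF_{\mathrm{IA}}$. For $\alpha=1$, combining \eqref{eq:b1} with the case $s=1$ of \eqref{eq:s} gives $\DoF^*\leq K\min\{2c,1\}\leq3D$. This completes the proof.

\section{Conclusions}
We determined the optimal one-shot linear DoF of the cache-aided interference network with heterogeneous parallel channels, under centralized and under decentralized placement. Storing all packets at the same numbers of nodes is suboptimal in general, but the optimum exceeds its DoF by at most $8\%$. Decentralization costs a factor of at most $3/2$. Routing packets individually gains a factor of at most $2$ over \eqref{eq:DC}. All three constants are sharp.

The exact DoF of unrestricted schemes remains open, and we do not claim that $13/4$ is sharp. It would also be of interest to extend Theorem \ref{th:it} to receivers with different fading statistics, and to treat libraries with fewer files than receivers.

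\appendices
\section{Proof of Lemma \ref{lem:key}}\label{app:A}
Let $U=1-J/K$ and $V=r(I,J)/K$. Then $f(I,J)=U/V$, and the pair $(U,V)$ takes values in the triangle
\[
0<v\leq1,\qquad1-v\leq u\leq1.
\]
Put $S=\E V$ and $\theta=27S/25$. We claim that $\theta\,\E[U/V]\geq\E U$. The lemma follows from this claim, because
\[
\Dp(\pi)=\frac{K\,\E U}{\E[U/V]}\leq K\theta=\tfrac{27}{25}\,\E\,r(I,J)\leq\tfrac{27}{25}\min\{\tT+\tR,K\}.
\]

The claim is trivial if $\theta\geq1$. Otherwise, it suffices to find a constant $c$ such that
\begin{equation}\label{eq:dual}
u\Big(\frac\theta v-1\Big)+c(v-S)\geq0
\end{equation}
on the triangle, and then to take expectations. The left side of \eqref{eq:dual} is affine in $u$, so we only need to check $u=1$ and $u=1-v$. That is, we need the two functions
\[
A(v)=\frac\theta v+cv-1-cS,\qquad B(v)=\frac\theta v+(1+c)v-1-\theta-cS
\]
to be nonnegative on $(0,1]$.

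\emph{Case 1: $\theta\leq4/5$.} Take $c=16/(25\theta)$, so that $cS=16/27<3/5$. The inequality of arithmetic and geometric means gives
\[
A(v)\geq2\sqrt{\theta c}-\tfrac85=0,\qquad B(v)\geq2\sqrt{\theta+\tfrac{16}{25}}-\theta-\tfrac85.
\]
The last expression is nonnegative, since $4(\theta+\frac{16}{25})-(\theta+\frac85)^2=\theta(\frac45-\theta)\geq0$.

\emph{Case 2: $4/5<\theta<1$.} Take $c=(1-\theta)/(1-S)>0$, so that $A(1)=0$. The inequality $c\leq\theta$ is equivalent to $\frac{25}{27}\theta^2-2\theta+1\leq0$. It holds because this convex quadratic is negative at $4/5$ and at $1$. Hence $A'(v)=c-\theta/v^2\leq0$ on $(0,1]$, and so $A\geq0$ there.

Next, $1+\theta+cS=2\theta+c$, and therefore $B(v)\geq2\sqrt{\theta(1+c)}-2\theta-c$. This is nonnegative if $c^2\leq4\theta(1-\theta)$, or equivalently if $1-\theta\leq4\theta(1-S)^2$. Substituting $\theta=27S/25$ gives
\[
4\theta(1-S)^2-(1-\theta)=\frac{108S^3-216S^2+135S-25}{25}=\frac{(6S-5)^2(3S-1)}{25}.
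\]
This is nonnegative because $S>20/27$, and the proof is complete.

\section{Proof of Lemma \ref{lem:bin}}\label{app:B}
Write $t=\tT$ and $m=\tR$, and let $L\sim\Bin(K-1,\muR)$. We must show that
\begin{equation}\label{eq:bin}
\min\{t+m,K\}\cdot\E\frac{1}{\min\{t+L,K\}}\leq\frac{25}{18}.
\end{equation}
The left side equals $1$ if $t\geq K$ or $m=0$. If $t<K<t+m$, then lowering $\muR$ until $t+m=K$ preserves the first factor and does not decrease the second. We may thus assume that $0<m\leq K-t$, and in particular that $K\geq3$. Considering $L\geq m$ and $L<m$ separately, we find
\[
\frac{t+m}{\min\{t+L,K\}}\leq1+\frac{(m-L)^+}{2+L},
\]
where $x^+=\max\{x,0\}$.

Let $J\sim\Bin(K,\muR)$, which has mean $m$ and variance at most $m$, and write $p_j=\Pr(J=j)$. Since $\Pr(L=j-1)=jp_j/m$, we have
\[
Q:=\E\frac{(m-L)^+}{2+L}=\frac1m\,\E\big[h(J)^+\big],\qquad\text{where}\quad h(j)=\frac{j(m+1-j)}{j+1}.
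\]
It remains to prove that $Q\leq7/18$.

\emph{Case 1: $m\leq2$.} Only $j=1,2$ contribute, and $Q\leq p_1/2+p_2/3$. Maximizing over $\muR$ gives $p_1\leq(1-1/K)^{K-1}\leq4/9$. Also
\[
\frac{p_1p_3}{p_2^2}=\frac{2(K-2)}{3(K-1)}\geq\frac13,
\]
so $p_1+p_3\geq2\sqrt{p_1p_3}\geq p_2$, and hence $p_2\leq1/2$. Thus $Q\leq2/9+1/6=7/18$.

\emph{Case 2: $2\leq m\leq3$.} Only $j=1,2,3$ contribute, with $h(j)$ equal to $m/2$, $2(m-1)/3$ and $3(m-2)/4$ respectively. Checking these three values shows that $h(j)^+\leq(m-1)(6-j)^2/24$ for all integers $j\geq0$. With $z=m-2\in[0,1]$, we obtain
\[
Q\leq\frac{(m-1)\big((6-m)^2+m\big)}{24m}=\frac7{18}-\frac{2-5z+18z^2-3z^3}{72m}.
\]
The last numerator is at least $2-5z+15z^2$, which is positive.

\emph{Case 3: $m\geq3$.} The function $h(j)=m+2-j-\frac{m+2}{j+1}$ is concave for real $j\geq0$. Put $a=h(m)=m/(m+1)$, and note that $|h'(m)|=(m^2+m-1)/(m+1)^2\leq a$. By concavity, $h(J)\leq T:=a+h'(m)(J-m)$. We have $\E T=a$ and $\E[T^2]\leq a^2(1+m)$. Therefore
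\[
Q\leq\frac{\E T+\E|T|}{2m}\leq\frac{a\big(1+\sqrt{1+m}\big)}{2m}=\frac{1+\sqrt{1+m}}{2(1+m)}\leq\frac38<\frac7{18}.
\]
This proves \eqref{eq:bin}.

\end{document}
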